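\documentclass{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\numberwithin{equation}{subsection}
\swapnumbers

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\F{\mathscr{F}}
\newcommand\B{\mathbf{B}}
\newcommand\G{\mathbf{G}}
\newcommand\X{\mathbf{X}}
\newcommand\Y{\mathbf{Y}}
\newcommand\ZZ{\mathbf{Z}}
\newcommand\bo{\boldsymbol}
\newcommand\bu{{\scriptscriptstyle\bullet}}
\newcommand\n{^{-1}}
\DeclareMathOperator\id{id}
\DeclareMathOperator\Lie{Lie}

\begin{document}

\title{A short proof of the stacky symplectic reduction theorem}
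\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hoffman and Sjamaar's reduction theorem for
Hamiltonian actions of \'etale Lie group stacks on symplectic stacks.
The proof works directly on any strict presentation of the zero fibre
and uses no general theory of quotients by stacky groups.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

When a Lie group acts on a symplectic manifold with a moment map that
has $0$ as a regular value, the quotient of the zero fibre is a
symplectic stack, whether or not the action is proper.  When the group
is itself a stack, the quotient may fail to exist.  The reduction
theorem of Hoffman and Sjamaar~\cite[Theorem~9.1.1]{HS} says exactly
when it does exist.  It extends the theorems of Meyer~\cite{Meyer},
Marsden and Weinstein~\cite{MW}, and Lerman and Malkin~\cite{LM}, and
it involves no compactness, properness, or separation hypothesis.  The
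purpose of this paper is to simplify its proof.  (We do not discuss
the convexity and Duistermaat-Heckman theorems of~\cite{HS}.)

Our main result is Theorem~\ref{theorem;reduction}.  To describe it,
present the group stack by a crossed module $\partial\colon H\to G$
and the zero fibre by a Lie groupoid $Z_1\rightrightarrows Z_0$ on
which the crossed module acts.  Then a symplectic reduction exists if
and only if $\ker(\partial)$ acts freely on $Z_1$, and in that case it
is presented by the groupoid $(G\times Z_1)/H\rightrightarrows Z_0$.
The theorem of Hoffman and Sjamaar is the case of a special kind of
presentation, which they call a regular form.

The proof in~\cite{HS} has three parts.  First a regular form $R_\bu$
is built from a complete transversal of an auxiliary foliation.  This
makes $R_1/H$ a manifold when the action is free, so that $(G\times
R_1)/H$ can be formed as an associated bundle.  Next the quotient map
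is shown to be principal, by producing local sections of one map
between iterated fibred products and an explicit inverse of another.
Finally the necessity of the freeness condition is deduced from the
characterization of principal actions due to Bursztyn, Noseda, and
Zhu~\cite[Theorem~5.2]{BNZ}.

We dispense with the regular form by dividing $G\times Z_1$ directly,
with the help of the map
\[
G\times Z_1\longrightarrow Z_0\times Z_0,\qquad
(g,f)\longmapsto(s(f),g\cdot t(f)).
\]
Because $0$ is a regular value, the derivative of this map kills only
the directions along the $H$-orbits.  This one observation shows both
that the quotient is a manifold and that the reduced stack is \'etale.
Principality then comes down to a single identity between
arrows,~\eqref{equation;key}, and necessity to the fact that an
equivalence of categories is faithful.  The argument occupies
\S\S\,\ref{subsection;statement}--\ref{subsection;principality}.  It
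relies on the constant rank theorem and on the general facts about Lie
groupoids and stacks listed in Section~\ref{section;notation}, and on
no result of~\cite{HS}.

Several ingredients are borrowed.  The definitions and the formulas
for the quotient groupoid are those of~\cite{HS}.
Lemma~\ref{lemma;quotient}, which we prove for completeness, is part
of~\cite[Lemma~5.5]{MM}; Hoffman and Sjamaar apply it to the source
map of a regular form.  Dividing the arrows by $H$ is a smooth
instance of rigidification in the sense of Abramovich, Corti, and
Vistoli~\cite{ACV}.  The condition on $\ker(\partial)$ is the groupoid
form of the \emph{$1$-freeness} of~\cite{BNZ}, where its relation to
faithfulness can also be found.  The closest later work is that of
Chen, Du, and Jiang~\cite{CDJ}, who reduce symplectic orbifolds by
\'etale Lie $2$-groups using Kan fibrations.  They obtain a Lie
$2$-groupoid in general and an orbifold in the $1$-free case; their
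passage from $2$-groupoids to groupoids uses properness.
L\'opez-Garcia and Valencia~\cite{LV} adapt the results of~\cite{HS}
to cosymplectic groupoids.

The statement in~\cite{HS} also recalls that strict presentations and
regular forms exist.  Although our proof does not depend on this, we
give short proofs of both facts in Appendix~\ref{appendix;existence},
starting, as does~\cite{HS}, from Trentinaglia and Zhu's presentation
of the group stack~\cite{TZ}.


\section{Notation and conventions}\label{section;notation}

We follow the conventions of~\cite{HS}.  In particular, manifolds are
second countable and may be non-Hausdorff, stacks are taken with
respect to open covers, and fibred products of groupoids and stacks
are weak.  The source, target, and identity maps of a Lie groupoid
$X_\bu=(X_1\rightrightarrows X_0)$ are $s$, $t$, and $u$.  For $x\in
X_0$ we write $T_x\F=Tt(\ker T_{u(x)}s)$ for the tangent space to the
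orbit and $N_x(X_\bu)=T_xX_0/T_x\F$ for the normal space.  If a Lie
group $G$ acts on a manifold, $\xi\cdot x$ is the value at $x$ of the
vector field generated by $\xi\in\g$, and $\g\cdot x$ is the space of
all such vectors.

We call $X_\bu$ a \emph{foliation groupoid} if $X_0$ is Hausdorff and
all isotropy groups are discrete.  The second condition says that
$(s,t)\colon X_1\to X_0\times X_0$ is an immersion, or equivalently
that $Tt\colon\ker T_fs\to T_{t(f)}\F$ is bijective for every arrow
$f$.

For a manifold $U$, let $X_\bu(U)$ be the groupoid whose objects are
the smooth maps $U\to X_0$ and whose arrows are the smooth maps $U\to
X_1$.  The stack $\B X_\bu$ presented by $X_\bu$ is the
stackification of the prestack $U\mapsto X_\bu(U)$.  We use the
following standard facts.
\begin{itemize}
\item[(A)]
The functors $X_\bu(U)\to\B X_\bu(U)$ are fully faithful.
Stackification preserves products and fibred products.  A morphism of
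prestacks which is fully faithful over every $U$ and locally
essentially surjective induces an equivalence of stacks.  See
\cite[Proposition~2.2]{BNZ} and~\cite[Tag~04Y1]{Stacks}.
\item[(B)]
The morphism $X_0\to\B X_\bu$ is an \emph{atlas}, that is, a
representable epimorphism.  Conversely, if $X_0\to\X$ is an atlas,
then $X_0\times_\X X_0\rightrightarrows X_0$ is a Lie groupoid
presenting $\X$; see~\cite[\S\,2]{BX}.  If $X_0$ is Hausdorff, then
$\B X_\bu$ is \'etale if and only if $X_\bu$ is a foliation groupoid;
see~\cite[Theorem~1]{CM}.
\item[(C)]
A Morita morphism (weak equivalence) $\phi_\bu\colon R_\bu\to X_\bu$
induces an equivalence $\B R_\bu\simeq\B X_\bu$ and isomorphisms
$N_x(R_\bu)\cong N_{\phi_0(x)}(X_\bu)$.  See~\cite[\S\,2]{BX}
and~\cite[\S\,4.3]{dH}.
\end{itemize}
A $k$-form on a stack is a morphism to the sheaf $\Omega^k$.  By the
universal property of stackification, a form on $\B X_\bu$ is the same
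as a \emph{basic} form on $X_0$, meaning a form $\zeta$ with
$s^*\zeta=t^*\zeta$.


\section{Hamiltonian actions and principal bundles}
\label{section;hamiltonian}

This section collects the definitions from~\cite{HS} that enter into
the theorem.

\subsection{Lie \texorpdfstring{$2$-groups}{2-groups}}

A \emph{Lie $2$-group} is a Lie groupoid $G_\bu$ in which $G_0$ and
$G_1$ are Lie groups and the structure maps are homomorphisms.  We put
\[
G=G_0,\qquad H=\ker(s)\subseteq G_1,\qquad\partial=t|_H\colon H\to G,
\]
and regard $G$ as a subgroup of $G_1$ by means of $u$.  The arrows
from $g$ to $g'$ are then the products $gh$ with $h\in H$ and
$g\partial(h)=g'$.  In particular $\ker(\partial)$ is the isotropy
group of $1$.  If it is discrete, $G_\bu$ is a \emph{foliation
$2$-group}, $\partial$ identifies $\h$ with an ideal of $\g$, and the
Lie algebra of the \'etale Lie group stack $\B G_\bu$ is $\g/\h$.

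A \emph{strict action} of $G_\bu$ on a Lie groupoid $X_\bu$ is a
smooth functor $G_\bu\times X_\bu\to X_\bu$ given by group actions
$(g,x)\mapsto g\cdot x$ of $G$ on $X_0$ and $(k,f)\mapsto k*f$ of
$G_1$ on $X_1$.  An element $h\in H$ is an arrow $1\to\partial(h)$,
and $h=h\circ u(1)=u(\partial(h))\circ h$.  Functoriality therefore
gives
\begin{gather}
\label{equation;ends}
s(h*f)=s(f),\qquad t(h*f)=\partial(h)\cdot t(f),\\
\label{equation;interchange}
h*(f\circ f')=(h*f)\circ f'=(\partial(h)*f)\circ(h*f').
\end{gather}

\subsection{Hamiltonian groupoids and stacks}

A \emph{$0$-symplectic form} on a foliation groupoid $X_\bu$ is a
closed basic form $\omega\in\Omega^2(X_0)$ with $\ker(\omega)=T\F$.
The corresponding form $\bo\omega$ on $\B X_\bu$ is called
\emph{symplectic}.  Let a foliation $2$-group $G_\bu$ act strictly on
$X_\bu$.  A \emph{moment map} is a basic $G$-equivariant map
$\mu\colon X_0\to(\g/\h)^*\subseteq\g^*$ such that
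\begin{equation}\label{equation;moment}
\langle T_x\mu(v),\xi\rangle=\omega(\xi\cdot x,v)
\end{equation}
for all $\xi\in\g$, $x\in X_0$, and $v\in T_xX_0$.  We then call
$(X_\bu,\omega,G_\bu,\mu)$ a \emph{Hamiltonian groupoid}.

Likewise, for a connected \'etale Lie group stack $\G$, a
\emph{Hamiltonian $\G$-stack} $(\X,\bo\omega,\G,\bo\mu)$ is a
symplectic stack with a weak $\G$-action and an equivariant morphism
$\bo\mu\colon\X\to\Lie(\G)^*$ satisfying
$d\bo\mu^\xi=\iota_{\xi_\X}\bo\omega$.  A Hamiltonian groupoid
\emph{presents} it if we are given equivalences $\B G_\bu\simeq\G$ and
$\B X_\bu\simeq\X$ that respect the group structures, actions, forms,
and moment maps.  Once a presentation is given, we identify $\G$ with
$\B G_\bu$ and $\X$ with $\B X_\bu$.

We say that $0$ is a \emph{regular value} of $\bo\mu$ if it is a
regular value on every atlas, in particular of $\mu$.  Then
$Z_0=\mu\n(0)$ is a $G$-stable submanifold and a union of
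$X_\bu$-orbits.  Hence $Z_1=s\n(Z_0)=t\n(Z_0)$ is the arrow manifold
of a foliation groupoid $Z_\bu$ with a strict $G_\bu$-action.  By~(A)
this groupoid presents the zero fibre $\ZZ=\bo\mu\n(0)$.

\subsection{Principal bundles}

The following notion of principal bundle is due to Bursztyn, Noseda,
and Zhu~\cite{BNZ}; see also~\cite[\S\,6.13]{HS}.

\begin{definition}\label{definition;principal}
A \emph{principal $\G$-bundle} is a morphism of differentiable stacks
$\bo p\colon\ZZ\to\Y$ together with a $2$-isomorphism
$\gamma(g,z)\colon\bo p(z)\to\bo p(g\cdot z)$ such that
\begin{enumerate}
\item\label{item;epi}
$\bo p$ is an epimorphism whose composition with some atlas of $\ZZ$
is representable;
\item\label{item;cocycle}
$\gamma(g',g\cdot z)\circ\gamma(g,z)=\gamma(g'g,z)$ and
$\gamma(1,z)=\id$;
\item\label{item;shear}
the morphism $\tau\colon\G\times\ZZ\to\ZZ\times_\Y\ZZ$ which sends an
object $(g,z)$ to $(z,\gamma(g,z),g\cdot z)$ and an arrow $(k,f)$ to
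$(f,k*f)$ is an equivalence.
\end{enumerate}
A \emph{symplectic reduction} of $\X$ is a principal $\G$-bundle $\bo
p\colon\ZZ\to\Y$ over an \'etale stack $\Y$, together with a
symplectic form $\bo\omega_\Y$ such that $\bo
p^*\bo\omega_\Y=\bo\omega|_\ZZ$.
\end{definition}

\subsection{Models of the zero fibre}

It is convenient to have one name that covers both $Z_\bu$ and its
regular forms.

\begin{definition}\label{definition;model}
A \emph{model} of the zero fibre is a foliation groupoid $R_\bu$ with
a strict $G_\bu$-action and a strictly equivariant Morita morphism
$\phi_\bu\colon R_\bu\to Z_\bu$.  We write $\sigma=\phi_0^*\omega$,
which is a closed basic form on $R_0$.  A model is a \emph{regular
form}~\cite[\S\S\,8.1--8.2]{HS} if
\begin{enumerate}
\item\label{item;free}
$G$ acts freely on $R_0$;
\item\label{item;stabilizer}
the stabilizer in $H$ of each point of $R_1$ is contained in
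$\ker(\partial)$;
\item\label{item;transitive}
$T_x\F=\h\cdot x$ for all $x\in R_0$;
\item\label{item;null}
the leaves of $\ker(\sigma)$ are the $G$-orbits.
\end{enumerate}
\end{definition}

The simplest model is $Z_\bu$ itself, with $\phi_\bu=\id$.


\section{Symplectic reduction}\label{section;reduction}

In this section we state the reduction theorem and prove it for an
arbitrary model.  Proposition~\ref{proposition;groupoid} constructs
the reduced stack and Proposition~\ref{proposition;principal} shows
that the zero fibre is a principal bundle over it.

\subsection{The reduction theorem}\label{subsection;statement}

Let $R_\bu$ be a model.  The group $G$ acts on $R_\bu$ by
automorphisms, so we have the usual semidirect product Lie groupoid
$W_\bu=(G\times R_1\rightrightarrows R_0)$, with
\begin{gather*}
s(g,f)=s(f),\qquad t(g,f)=g\cdot t(f),\qquad u(x)=(1,u(x)),\\
(g,f)\circ(j,e)=(gj,(j\n*f)\circ e),\qquad(g,f)\n=(g\n,g*f\n).
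\end{gather*}
Let $H$ act on $W_1$ by
\[h\cdot(g,f)=(g\partial(h)\n,h*f).\]
By~\eqref{equation;ends} this action preserves sources and targets.
For composable arrows $w=(g,f)$ and $w'=(j,e)$,
formula~\eqref{equation;interchange} gives
\[
w\circ(h\cdot w')=h\cdot(w\circ w'),\qquad
(h\cdot w)\circ w'=(j\n hj)\cdot(w\circ w').
\]
So composition descends to $Y_1=W_1/H$ and defines a groupoid
\[Y_\bu=G\times^HR_\bu=(Y_1\rightrightarrows R_0),\]
as yet without a smooth structure.  We write $q\colon W_1\to Y_1$,
$q(g,f)=[g,f]$, for the quotient map.

\begin{theorem}\label{theorem;reduction}
Let $\G$ be a connected \'etale Lie group stack and let
$(\X,\bo\omega,\G,\bo\mu)$ be a Hamiltonian $\G$-stack for which $0$
is a regular value of $\bo\mu$.  Choose a presentation by a
Hamiltonian groupoid $(X_\bu,\omega,G_\bu,\mu)$ with $G$ connected,
and any model $R_\bu$ of the zero fibre.  The following are
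equivalent:
\begin{enumerate}
\item\label{item;exists}
$\X$ has a symplectic reduction;
\item\label{item;free-Z}
$\ker(\partial)$ acts freely on $Z_1$;
\item\label{item;free-R}
$\ker(\partial)$ acts freely on $R_1$.
\end{enumerate}
When they hold, $(G\times^HR_\bu,\sigma)$ is a $0$-symplectic groupoid
which presents a symplectic reduction of $\X$.  If $R_\bu$ is a
regular form, they hold if and only if $H$ acts freely on $R_1$.
\end{theorem}

The last two sentences contain~\cite[Theorem~9.1.1]{HS}.  The proof is
completed at the end of \S\,\ref{subsection;principality}.

\subsection{The reduced groupoid}

We need two lemmas.  The first is the familiar linear algebra of
symplectic reduction.

\begin{lemma}\label{lemma;linear}
Let $R_\bu$ be a model and $x\in R_0$.  Then
\begin{enumerate}
\item\label{item;locally-free}
an element $\xi\in\g$ satisfies $\xi\cdot x\in T_x\F$ if and only if
$\xi\in\h$;
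\item\label{item;kernel}
$\ker(\sigma_x)=T_x\F+\g\cdot x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z=\phi_0(x)$ and let $V$ be the image of $\g\cdot z$ in the
symplectic vector space $N_z(X_\bu)$.  Since $T_z\mu$ maps onto
$(\g/\h)^*$, equation~\eqref{equation;moment} shows that the kernel of
$\g\to V$ is $\h$ and that $N_z(Z_\bu)$ is the symplectic orthogonal
$V^\omega$.  As $G$ preserves $Z_0$, we have $V\subseteq V^\omega$, so
the restriction of $\omega$ to $V^\omega$ has kernel $V$.  Both
assertions follow, because the isomorphism $N_x(R_\bu)\cong
N_z(Z_\bu)$ of~(C) pulls $\omega$ back to $\sigma$ and takes the class
of $\xi\cdot x$ to that of $\xi\cdot z$.
\end{proof}

The second lemma takes the place of properness;
cf.~\cite[Lemma~5.5]{MM}.

\begin{lemma}\label{lemma;quotient}
Let a Lie group $H$ act freely on a manifold $M$.  Suppose that
$E\colon M\to M'$ is an $H$-invariant smooth map with $\dim\ker
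T_mE\le\dim H$ for all $m\in M$.  Then $M/H$ is a manifold, $M\to M/H$
is a locally trivial principal $H$-bundle, and the induced map $M/H\to
M'$ is an immersion.
\end{lemma}

\begin{proof}
The orbit maps are injective and of constant rank, hence immersions.
Since $E$ is invariant, the bound on the dimension forces $\ker
T_mE=\h\cdot m$ for all $m$.  Through a given point $m$ choose a
submanifold $S$ with $T_mM=T_mS\oplus\h\cdot m$, and shrink it so that
$E|_S$ is an injective immersion.  Then $S$ is complementary to the
orbits at each of its points, so the action map $H\times S\to M$ is a
local diffeomorphism.  This map is injective: $h\cdot p=h'\cdot p'$
implies $E(p)=E(p')$, hence $p=p'$, hence $h=h'$.  Thus $M$ is covered
by invariant open sets $H\cdot S\cong H\times S$.  These give the
local trivializations, and the sets $S$ give charts on $M/H$, whose
transition maps are restrictions of the smooth projections $H\cdot
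S\to S$.  The quotient map is open, so $M/H$ is second countable.  In
the chart $S$ the induced map to $M'$ is the immersion $E|_S$.
\end{proof}

\begin{proposition}\label{proposition;groupoid}
In the setting of Theorem~\ref{theorem;reduction}, assume that
$\ker(\partial)$ acts freely on $R_1$.  Then $Y_\bu$ is a foliation
groupoid, $q\colon W_1\to Y_1$ is a principal $H$-bundle, and $\sigma$
is a $0$-symplectic form on $Y_\bu$.
\end{proposition}

\begin{proof}
If $h\in H$ fixes $(g,f)$, then $\partial(h)=1$ and $h*f=f$.  So $H$
acts freely on $W_1$.  We apply Lemma~\ref{lemma;quotient} to the
invariant map $E=(s,t)\colon W_1\to R_0\times R_0$.  Using left
translation in $G$, write a tangent vector at $(g,f)$ as
$(\xi,v)\in\g\times T_fR_1$.  Then
\begin{equation}\label{equation;derivative}
TE(\xi,v)=\Bigl(Ts(v),\;g_*\bigl(\xi\cdot t(f)+Tt(v)\bigr)\Bigr).
\end{equation}
Suppose this is zero.  Then $v\in\ker T_fs$, so $\xi\cdot
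t(f)=-Tt(v)$ lies in $T_{t(f)}\F$, and $\xi\in\h$ by
Lemma~\ref{lemma;linear}\eqref{item;locally-free}.  Moreover $\xi$
determines $v$, because $Tt$ is injective on $\ker T_fs$.  Hence
$\dim\ker TE\le\dim H$.

It follows that $Y_1$ is a manifold, that $q$ is a principal bundle,
and that $(s,t)\colon Y_1\to R_0\times R_0$ is an immersion.  Local
sections of $q$ express the structure maps of $Y_\bu$ in terms of
those of $W_\bu$, so they are smooth.  The source and target maps are
submersions because their compositions with $q$ are.  Thus $Y_\bu$ is
a foliation groupoid.

By Lemma~\ref{lemma;linear}\eqref{item;kernel} the closed form
$\sigma$ is annihilated by the vectors $\xi\cdot x$.  Since $G$ is
connected, Cartan's formula shows that $\sigma$ is $G$-invariant.
Therefore~\eqref{equation;derivative} gives, on $W_1$,
\[
(t^*\sigma)\bigl((\xi,v),(\xi',v')\bigr)
=\sigma(Tt(v),Tt(v'))=\sigma(Ts(v),Ts(v')),
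\]
where the second equality holds because $\sigma$ is basic for $R_\bu$.
So $t^*\sigma=s^*\sigma$ on $W_1$, and hence on $Y_1$, as $q$ is a
surjective submersion.  For the same reason the orbits of $Y_\bu$ and
$W_\bu$ have the same tangent spaces.  By~\eqref{equation;derivative}
these are the spaces $\g\cdot x+T_x\F=\ker(\sigma_x)$, where $\F$
refers to $R_\bu$.  So $\sigma$ is $0$-symplectic on $Y_\bu$.
\end{proof}

\subsection{The quotient map}\label{subsection;principality}

Define a morphism $\psi\colon R_\bu\to Y_\bu$, equal to the identity
on objects, and arrows $\gamma(g,x)\colon x\to g\cdot x$ of $Y_\bu$ by
\[\psi(f)=[1,f],\qquad\gamma(g,x)=[g,u(x)].\]
The composition law of $W_\bu$ gives
\begin{equation}\label{equation;factor}
\gamma(g,t(f))\circ\psi(f)=[g,f]=\psi(g*f)\circ\gamma(g,s(f)).
\end{equation}

\begin{proposition}\label{proposition;principal}
Under the hypotheses of Proposition~\ref{proposition;groupoid},
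$\gamma$ makes $\B\psi\colon\B R_\bu\to\B Y_\bu$ a principal
$\G$-bundle.
\end{proposition}

\begin{proof}
Fix a manifold $U$.  In this proof all objects, arrows, and group
elements are smooth families parametrized by $U$.  Take $g$, $g'$ in
$G$ and arrows $r\colon x\to x'$ and $r'\colon g\cdot x\to g'\cdot x'$
of $R_\bu$.  We claim that
\begin{equation}\label{equation;key}
\psi(r')\circ\gamma(g,x)=\gamma(g',x')\circ\psi(r)
\end{equation}
if and only if $r'=k*r$ for an arrow $k\colon g\to g'$ of $G_\bu$, and
that such a $k$ is unique.  Indeed, by~\eqref{equation;factor} the
equation reads $[g,g\n*r']=[g',r]$.  Since $q$ is a principal bundle,
this holds if and only if there is a smooth $h\colon U\to H$,
necessarily unique, with
\[g=g'\partial(h)\n,\qquad g\n*r'=h*r.\]
These conditions say that $k=gh$ is an arrow $g\to g'$ with $r'=k*r$,
which proves the claim.

The ``if'' part of the claim is the naturality of $\gamma$, so the
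functor
\[
\tau\colon G_\bu(U)\times R_\bu(U)\longrightarrow
R_\bu(U)\times_{Y_\bu(U)}R_\bu(U)
\]
is defined.  An object on the right is an arrow $c$ of $Y_\bu(U)$, and
a morphism $c\to c'$ is a pair $(r,r')$ with $\psi(r')\circ
c=c'\circ\psi(r)$.  In these terms $\tau(g,x)=\gamma(g,x)$ and
$\tau(k,r)=(r,k*r)$.  So the rest of the claim says that $\tau$ is
fully faithful.  Since $q$ has local sections, every object $c$ is
locally on $U$ of the form $[g,f]$, and by~\eqref{equation;factor} the
pair $(f,\id)$ is an isomorphism from $[g,f]$ to $\tau(g,t(f))$.
By~(A), $\tau$ induces an equivalence of stacks, which is
condition~\eqref{item;shear} of Definition~\ref{definition;principal}.

Condition~\eqref{item;cocycle} holds because $[g',u(g\cdot
x)]\circ[g,u(x)]=[g'g,u(x)]$ and $[1,u(x)]$ is an identity arrow.
Condition~\eqref{item;epi} holds because the composition $R_0\to\B
R_\bu\to\B Y_\bu$ is an atlas by~(B).
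\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem;reduction}]
\eqref{item;exists}$\implies$\eqref{item;free-Z}:~Let
$h\in\ker(\partial)$ fix $f\in Z_1$.  The arrows $(h,f)$ and $(1,f)$
of $G_\bu\times Z_\bu$ have the same source and the same target, and
the morphism $\tau$ of Definition~\ref{definition;principal} sends
both to $(f,f)$.  An equivalence is faithful, so the two arrows agree
in $\G\times\ZZ$, and $h=1$ by~(A).

\eqref{item;free-Z}$\implies$\eqref{item;free-R}:~The map
$\phi_1\colon R_1\to Z_1$ is equivariant.

\eqref{item;free-R}$\implies$\eqref{item;exists}:~Identify $\B R_\bu$
with $\ZZ$ by the equivariant equivalence $\B\phi_\bu$.  By
Propositions~\ref{proposition;groupoid}
and~\ref{proposition;principal}, $\bo p=\B\psi$ is a principal
$\G$-bundle over the \'etale stack $\Y=\B Y_\bu$, and $\sigma$ defines
a symplectic form $\bo\omega_\Y$.  The forms $\bo p^*\bo\omega_\Y$ and
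$\bo\omega|_\ZZ$ are equal, since both are given by $\sigma$ on the
atlas $R_0$.  So $(Y_\bu,\sigma)$ presents a symplectic reduction.

Finally, for a regular form the groups $H$ and $\ker(\partial)$ have
the same stabilizers on $R_1$, by
Definition~\ref{definition;model}\eqref{item;stabilizer}.
\end{proof}

\subsection{Examples}

The first example shows why, for a general model, one must divide
$G\times R_1$ and not $R_1$.  The second shows that the freeness
condition can fail.

\begin{example}
Present the circle $\mathbb{T}$ by the inclusion $\partial\colon
H=\mathbb{Z}\to G=\mathbb{R}$, and let it act by translations on the
manifold $T^*\mathbb{T}$.  Then $Z_1=Z_0=\mathbb{T}$, on which $H$
acts trivially, so $Z_1\to Z_1/H$ is not a principal $H$-bundle.  But
$\ker(\partial)$ is trivial, and $G\times^HZ_\bu$ is the action
groupoid $\mathbb{T}\ltimes\mathbb{T}$, which presents a point.
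\end{example}

\begin{example}
Let $G$ be trivial, $H$ a countable abelian group, and $\chi$ a
homomorphism from $H$ to the centre of a countable group $\Gamma$.
The formula $h*f=\chi(h)f$ defines a Hamiltonian action on the
one-object groupoid $\Gamma$, with $\omega=0$ and $\mu=0$.  A
symplectic reduction exists if and only if $\chi$ is injective, and it
is then $\B(\Gamma/\chi(H))$.
\end{example}


\appendix

\section{Existence of presentations}\label{appendix;existence}

This appendix shows that every Hamiltonian stack has a presentation as
in Theorem~\ref{theorem;reduction} and that regular forms exist.  The
statements are due to Hoffman and
Sjamaar~\cite[\S\S\,6.8, 7.3, 8.2]{HS}.

\subsection{Strict presentations}

By a theorem of Trentinaglia and Zhu~\cite[Theorem~5.13]{TZ}, every
connected \'etale Lie group stack is equivalent to $\B G_\bu$ for a
Lie $2$-group with $G$ connected and $H$ discrete.  It remains to make
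the action strict.  A weak action of $\B G_\bu$ on $\X$ comes with
natural isomorphisms $\beta_{g,j,y}\colon(gj)\cdot y\to g\cdot(j\cdot
y)$ and $\epsilon_y\colon1\cdot y\to y$, whose coherence conditions
include
\begin{equation}\label{equation;coherence}
\beta_{g,g',j\cdot y}\circ\beta_{gg',j,y}
=(g\cdot\beta_{g',j,y})\circ\beta_{g,g'j,y},\qquad
\epsilon_{j\cdot y}\circ\beta_{1,j,y}=\id.
\end{equation}
We use the same atlas as~\cite[Appendix~B]{HS}, but define the action
on arrows as one does for ordinary Lie groups; see Lerman and
Malkin~\cite[\S\,3]{LM}, Barbosa-Torres and Neumann~\cite{BN}, and in
particular Parasporo~\cite[\S\,1]{P}, whose argument carries over to
$2$-groups.

\begin{proposition}
Let $(\X,\bo\omega,\G,\bo\mu)$ be a Hamiltonian $\G$-stack, where
$\G=\B G_\bu$ for a foliation $2$-group $G_\bu$.  Then it is presented
by a Hamiltonian groupoid $(X_\bu,\omega,G_\bu,\mu)$.
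\end{proposition}

\begin{proof}
Choose an atlas $p\colon M\to\X$.  Replacing $M$ by a countable
disjoint union of charts, we may assume it is Hausdorff.  Put
$X_0=G\times M$, with $G$ acting on the first factor, and define
$b\colon X_0\to\X$ by $b(j,m)=j\cdot p(m)$.  This is the composition
of ${\id}\times p$, the self-equivalence $(j,y)\mapsto(j,j\cdot y)$ of
$G\times\X$, and the projection to $\X$.  Each is a representable
epimorphism, so $b$ is an atlas.  By~(B), $\X$ is presented by the
foliation groupoid $X_\bu$ in which an arrow $x\to x'$, over any
manifold $U$, is an isomorphism $b(x)\to b(x')$.

For $x=(j,m)$ put $\delta_{g,x}=\beta_{g,j,p(m)}\colon b(g\cdot x)\to
g\cdot b(x)$.  Then~\eqref{equation;coherence} becomes
\begin{equation}\label{equation;delta}
\beta_{g,g',b(x)}\circ\delta_{gg',x}
=(g\cdot\delta_{g',x})\circ\delta_{g,g'\cdot x},\qquad
\epsilon_{b(x)}\circ\delta_{1,x}=\id.
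\end{equation}
For arrows $k\colon g\to g'$ of $G_\bu$ and $f\colon x\to x'$ of
$X_\bu$ define
\[k*f=\delta_{g',x'}\n\circ(k\cdot f)\circ\delta_{g,x}.\]
This respects composition and commutes with change of $U$, so by the
Yoneda lemma it is a smooth functor $G_\bu\times X_\bu\to X_\bu$.
Suppressing subscripts, we find from~\eqref{equation;delta} and the
naturality of $\beta$ and $\epsilon$ that
\begin{align*}
l*(k*f)&=\delta\n\circ\beta\n\circ(l\cdot(k\cdot f))\circ\beta\circ\delta
=\delta\n\circ((lk)\cdot f)\circ\delta=(lk)*f,\\
1*f&=\epsilon\circ(1\cdot f)\circ\epsilon\n=f.
\end{align*}
So the action is strict.  By construction $\delta$ is natural,
and~\eqref{equation;delta} says precisely that it makes $\B
X_\bu\simeq\X$ weakly equivariant.

Put $\omega=b^*\bo\omega$ and $\mu=\bo\mu\circ b$.  Then $\omega$ is
$0$-symplectic and $\mu$ is basic and equivariant.  The vector field
$\xi_\X$ is defined by differentiating the action, and the tangent
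functor commutes with $\B$ by~\cite[Theorem~3.11]{Hepworth}.  So
$\xi_\X$ is represented by $x\mapsto\xi\cdot x$, and
$d\bo\mu^\xi=\iota_{\xi_\X}\bo\omega$ pulls back
to~\eqref{equation;moment}.
\end{proof}

\subsection{Regular forms}

The construction below is that of~\cite[\S\,8.2]{HS}.

\begin{proposition}
In the setting of Theorem~\ref{theorem;reduction}, the zero fibre has
a regular form.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma;linear}, applied to $Z_\bu$, the spaces
$D_z=T_z\F+\g\cdot z$ form a $G$-invariant subbundle $D$ of $TZ_0$.
Through each point of $Z_0$ passes a small disc $S'$ which is
everywhere complementary to $D$.  The action map $G\times S'\to Z_0$
is transverse to the orbits of $Z_\bu$, which means that
\[t\colon Z_1\times_{s,Z_0}(G\times S')\longrightarrow Z_0\]
is a submersion.  Its image is open and contains $S'$, so countably
many such images cover $Z_0$.  Let $S$ be the disjoint union of the
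corresponding discs, and put
\begin{gather*}
R_0=G\times S,\qquad\phi_0(g,y)=g\cdot y,\\
R_1=\{\,(x,f,x')\in R_0\times Z_1\times R_0\mid
f\colon\phi_0(x)\to\phi_0(x')\,\}.
\end{gather*}
Since $t\colon Z_1\times_{s,Z_0}R_0\to Z_0$ is a surjective
submersion, the pullback groupoid $R_\bu$ is a Lie groupoid and the
projection $\phi_\bu\colon R_\bu\to Z_\bu$ is a Morita morphism.  Let
$G$ act on the first factor of $R_0$, and put
\[k*(x,f,x')=(s(k)\cdot x,\,k*f,\,t(k)\cdot x').\]
This makes $R_\bu$ a model.

Condition~\eqref{item;free} of Definition~\ref{definition;model} is
clear, and it implies~\eqref{item;stabilizer}
by~\eqref{equation;ends}.  A vector in $T_x\F$ is mapped by $T\phi_0$
into $T\F\subseteq D$, so its component along $S$ vanishes.  Thus
$T_x\F\subseteq\g\cdot x$.  Lemma~\ref{lemma;linear} now gives
$T_x\F=\h\cdot x$ and $\ker(\sigma_x)=\g\cdot x$.  As $G$ is
connected, these are conditions~\eqref{item;transitive}
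and~\eqref{item;null}.
\end{proof}


\begin{thebibliography}{99}

\bibitem{ACV}
D.~Abramovich, A.~Corti, and A.~Vistoli, \emph{Twisted bundles and
admissible covers}, Comm. Algebra \textbf{31} (2003), 3547--3618.

\bibitem{BN}
L.~A. Barbosa-Torres and F.~Neumann, \emph{Equivariant cohomology for
differentiable stacks}, J. Geom. Phys. \textbf{160} (2021),
arXiv:1912.00316.

\bibitem{BX}
K.~Behrend and P.~Xu, \emph{Differentiable stacks and gerbes},
J. Symplectic Geom. \textbf{9} (2011), 285--341.

\bibitem{BNZ}
H.~Bursztyn, F.~Noseda, and C.~Zhu, \emph{Principal actions of stacky
Lie groupoids}, Int. Math. Res. Not. IMRN (2020), arXiv:1510.09208.

\bibitem{CDJ}
B.~Chen, C.-Y. Du, and F.~Jiang, \emph{Automorphisms of Lie groupoids
and symplectic reduction on orbifolds}, preprint, 2026,
arXiv:2605.17351.

\bibitem{CM}
M.~Crainic and I.~Moerdijk, \emph{Foliation groupoids and their cyclic
homology}, Adv. Math. \textbf{157} (2001), 177--197.

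\bibitem{dH}
M.~del Hoyo, \emph{Lie groupoids and their orbispaces}, Port. Math.
\textbf{70} (2013), 161--209.

\bibitem{Hepworth}
R.~Hepworth, \emph{Vector fields and flows on differentiable stacks},
Theory Appl. Categ. \textbf{22} (2009), 542--587.

\bibitem{HS}
B.~Hoffman and R.~Sjamaar, \emph{Stacky Hamiltonian actions and
symplectic reduction}, with an appendix by C.~Zhu, Int. Math. Res.
Not. IMRN (2021), arXiv:1808.01003.

\bibitem{LM}
E.~Lerman and A.~Malkin, \emph{Hamiltonian group actions on symplectic
Deligne-Mumford stacks and toric orbifolds}, Adv. Math. \textbf{229}
(2012), 984--1000.

\bibitem{LV}
D.~L\'opez-Garcia and F.~Valencia, \emph{Hamiltonian actions on
$0$-shifted cosymplectic groupoids}, preprint, 2025, arXiv:2508.17357.

\bibitem{MW}
J.~Marsden and A.~Weinstein, \emph{Reduction of symplectic manifolds
with symmetry}, Rep. Math. Phys. \textbf{5} (1974), 121--130.

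\bibitem{Meyer}
K.~Meyer, \emph{Symmetries and integrals in mechanics}, Dynamical
systems (Salvador, 1971), Academic Press, New York, 1973,
pp.~259--272.

\bibitem{MM}
I.~Moerdijk and J.~Mr\v{c}un, \emph{Introduction to foliations and Lie
groupoids}, Cambridge Studies in Advanced Mathematics, vol.~91,
Cambridge University Press, Cambridge, 2003.

\bibitem{P}
L.~Parasporo, \emph{On the fixed loci of a differentiable stack},
preprint, 2026, arXiv:2611.36227.

\bibitem{Stacks}
The Stacks Project Authors, \emph{The Stacks project},
\url{https://stacks.math.columbia.edu}.

\bibitem{TZ}
G.~Trentinaglia and C.~Zhu, \emph{Strictification of \'etale stacky
Lie groups}, Compos. Math. \textbf{148} (2012), arXiv:1006.1262.

\end{thebibliography}

\end{document}
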